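# Intrinsically knotted graphs with a Heawood-family minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barsotti and Mattman, and independently Lee, Kim, Lee and Oh, showed that exactly 14 minor minimal intrinsically knotted graphs have 21 edges. We remove the bound on the size of the graph and assume only that some minor with at most 21 edges is not 2-apex. Exactly 50 minor minimal intrinsically knotted graphs have this property. One of them, with 25 edges, is new. We also show that an almost 4-connected graph with such a minor either contains one of the 50 as a minor or has a knotless embedding in the standard torus.

## 1. Introduction

A graph is *intrinsically knotted* (IK) if every tame embedding of it in $S^3$ contains a nontrivial knot. It is *MMIK* if, in addition, no proper minor is IK. It is *$k$-apex* if it can be made planar by deleting at most $k$ vertices.

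The *family* of a graph consists of the graphs obtained from it by $\nabla Y$ and $Y\nabla$ moves that preserve the number of edges. The family of $K_7$ is the *Heawood family*. It has 20 members. Fourteen of them, the *KS graphs*, arise from $K_7$ by $\nabla Y$ moves alone, and these are MMIK [KS].

### Previous results

Barsotti and Mattman [BM1] and Lee, Kim, Lee and Oh [LKLO] proved that the KS graphs are the only MMIK graphs with 21 edges. An IK graph is not 2-apex [BBFFHL, OT]. Moreover, a graph has a non-2-apex minor with at most 21 edges if and only if it has a minor in the Heawood family [Ma, BM2].

Later classifications advance one size at a time.

* **22 edges.** There are 92 MMIK graphs: the 58 members of the $K_{3,3,1,1}$ family, 33 members of the $E_9+e$ family, and the graph $G_S$ of Schwartz and Barylskiy [GMN, FMMNN, KM]. Completeness rests on the computer search in [MPi]. See [KMO] for progress on a classification by hand.
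* **23 edges.** Kim and Mattman [KM] showed, with computer assistance, that there are three MMIK graphs. None has a Heawood-family minor.
* **24 edges.** Mattman and Pavelescu [MP] list 3028 obstructions of various sizes. Their computer search indicates that exactly one MMIK graph with 24 edges, $G_{13,24}$, has a Heawood-family minor. They know of no other example with more than 22 edges.

### New results

We settle the classification of MMIK graphs with a Heawood-family minor for all sizes.

Let $O$ be the octahedron on the vertices $1,2,3,\bar1,\bar2,\bar3$, where $i$ and $\bar i$ are nonadjacent. Form $N$ by adding a triangle $C=c_1c_2c_3$ and joining $c_i$ to $i$ and $\bar i$. This is the graph called $N_9$ in [HNTY] and $E_9$ in [GMN].

For a set $F$ of faces of $O$, form $N_F$ from $N$ as follows. Delete every edge that lies on a face in $F$. Then, for each $f\in F$, add a vertex $y_f$ adjacent to the three vertices of $f$.

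A *claw* is a face together with the three faces sharing an edge with it. A *square* is the set of four faces through a vertex. Put
$$X_{24}=N_{\text{claw}},\qquad X_{25}=N_{\text{square}}.$$
Both graphs have 13 vertices, and they have 24 and 25 edges respectively.

Let $\mathcal L$ consist of the following 50 graphs:

* the 14 KS graphs;
* the 33 MMIK graphs of the $E_9+e$ family;
* $G_S$, $X_{24}$ and $X_{25}$.

**Theorem A.** *The MMIK graphs, of any size, that have a non-2-apex minor with at most 21 edges are exactly the 50 graphs in $\mathcal L$.*

The theorem of [BM1, LKLO], which we use in the proof, is the case in which the minor is the graph itself.

The graph $X_{25}$ is new. The graph $X_{24}$ is $G_{13,24}$: our vertices $1,2,3,\bar1,\bar2,\bar3,c_1,c_2,c_3$ are labelled $1,3,7,8,4,6,5,0,2$ in [MP].

A graph is *almost 4-connected* if it is 3-connected and its vertices have no partition $(A,S,B)$ with $|S|=3$, $|A|,|B|\ge2$ and no edge from $A$ to $B$.

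**Theorem B.** *Let $G$ be almost 4-connected with a Heawood-family minor. Then either $G$ has a minor in $\mathcal L$, or $G$ has a knotless embedding lying in the standard torus in $S^3$.*

The new arguments use no computer. They do not classify the MMIK graphs that have no Heawood-family minor.

## 2. Preliminaries

Graphs are finite and simple, except that we keep parallel edges when modifying an embedding. *Splitting* a vertex replaces it by two adjacent vertices, each of degree at least three, and divides its old edges between them. If the old vertex has degree at most five, one of the new vertices is cubic.

We use the following known results.

**(F1)** A 2-apex graph is not IK. An IK graph has at least 21 edges, and the MMIK graphs with 21 edges are the KS graphs. Heawood-family graphs have minimum degree at least three. References are given above.

**(F2)** All graphs in the $E_9+e$ family are IK, and exactly 33 are MMIK [GMN]. This family contains the Heawood graph with an edge added between two vertices at distance three [KM, §3.2].

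**(F3)** Perform $\nabla Y$ moves on two disjoint triangles of $K_7$ and join the two new vertices. The family of the resulting graph $H_9+e$ has five members. All are IK, and only $G_S$ is MMIK [KM, §3.2; MP, Table 1].

**(F4)** Every knotless embedding of $N$ contains three disjoint cycles with pairwise odd linking numbers [HNTY, Theorem 4.4].

**(F5)** Let $D_4$ be a 4-cycle with all edges doubled. If both pairs of disjoint 2-cycles in an embedded $D_4$ have odd linking number, then the embedding contains a nontrivial knot [TY, Fo].

**(F6)** Let $H$ be a proper minor of $G$, with both graphs 3-connected and $H$ not a wheel. Then $G$ has a minor obtained from $H$ by adding one edge or splitting one vertex. This is Seymour's splitter theorem [Se].

**(F7)** Suppose a 3-connected graph $G$ contains a subdivision $S$ of a graph of minimum degree at least three. A *segment* is a path of $S$ replacing an edge. A *bridge* is either an edge outside $S$ with both ends on $S$, or a component of $G-V(S)$ together with its edges to $S$. Its vertices on $S$ are its *attachments*. Then $S$ can be chosen so that no bridge has all its attachments on one segment. This is essentially due to Tutte; see [NT, (3.1)].

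Write $H\preceq G$ if $H$ arises from $G$ by taking minors and making $Y\nabla$ moves, with parallel edges merged.

**Lemma 1.** *(i) If $H\preceq G$, then $G$ has a minor obtained from $H$ by zero or more $\nabla Y$ moves.*

*(ii) Having a Heawood-family minor is preserved by $\nabla Y$ and $Y\nabla$ moves.*

*Proof.* Let $G'$ arise from $G$ by a $Y\nabla$ move at a vertex $y$ with neighbours $a,b,c$.

(i) Take a minimal model of a minor $H'$ of $G'$. If the model omits an edge of the triangle $abc$, say $bc$, then $H'$ is a minor of $G/ya$. Otherwise $a,b,c$ lie in different branch sets, and $G$ has a minor obtained from $H'$ by one $\nabla Y$ move. Now use induction.

(ii) For $\nabla Y$ moves this follows from (i). For the other direction, let $H$ be a Heawood-family minor of $G$. If $\{y\}$ is not a branch set, then $H$ is a minor of one of $G/ya$, $G/yb$, $G/yc$, and these are subgraphs of $G'$.

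Otherwise $y$ is a cubic vertex of $H$. It lies in no triangle, since a $\nabla Y$ move on such a triangle would create a vertex of degree two. The $Y\nabla$ move at $y$ therefore turns $H$ into a Heawood-family minor of $G'$. ∎

The next argument is essentially that of [MP, §4].

**Lemma 2.** *Every MMIK graph is almost 4-connected.*

*Proof.* An MMIK graph $G$ has minimum degree at least three. If the lemma fails, there is therefore a minimum vertex cut $S$, with $|S|\le3$, that separates the remaining vertices into sets $A,B$ of size at least two. If $|S|\le1$, every cycle lies on one side, and knotless embeddings of the two sides combine to give one of $G$. So assume $|S|\ge2$.

Replacing either $A$ or $B$ by a single vertex adjacent to all of $S$ gives a proper minor of $G$. Embed these two minors knotlessly. From each copy of $S^3$, remove a thin ball around the new star, whose boundary meets the graph in $S$. Glue the two complementary balls, matching $S$.

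Each cycle of the resulting embedding of $G$ either lies on one side or is a connected sum of two trivial knots. This contradicts that $G$ is IK. ∎

### The graphs $N_F$

Call $c_1,c_2,c_3$ the *hubs*. The letters $z,z',z''$ always denote vertices of $O$, and $c_z$ is the hub adjacent to $z$. Every symmetry of $O$ extends to $N$.

The eight faces form two *classes*, according to the parity of the number of bars. Two faces in one class share exactly one vertex. Faces in different classes either share an edge or are antipodal. For $z\in f$, let $f^z$ be the other face through $z$ in the class of $f$.

The graph $N_F$ has maximum degree at most five. A vertex $z$ is cubic in $N_F$ exactly when the faces of $F$ through $z$ form a pair $f,f^z$.

A *transversal* is a set containing one face from each of the four antipodal pairs. A transversal is a class, a claw or a square, according as it is divided $4+0$, $3+1$ or $2+2$ between the classes.

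If $F'\subseteq F$, then $N_{F'}\preceq N_F$: make $Y\nabla$ moves at the unwanted vertices $y_f$ and delete surplus edges. We call this *discarding faces*. It remains available after any modification that does not involve the unwanted $y_f$.

Fix a class $K$. The seven points $0,1,2,3,\bar1,\bar2,\bar3$ form a Fano plane whose lines are the sets $c_i=\{0,i,\bar i\}$ and the four faces in $K$. Its incidence graph $\mathbf H$ is the Heawood graph.

For an independent set $I$, let $\mathbf H[I]$ be the result of $Y\nabla$ moves at all vertices of $I$. Thus $N_F=\mathbf H[\{0\}\cup(K\setminus F)]$ for $F\subseteq K$. We record two facts.

**(H1)** If $I$ consists only of lines or only of points, then $\mathbf H[I]$ is a KS graph. Indeed, taking all the lines, or all the points, gives $K_7$.

**(H2)** If $p$ is a point and $q$ is a line not through $p$, and neither is in $I$, then $\mathbf H[I]+pq$ belongs to the $E_9+e$ family. This follows from (F2).

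Finally, taking $123\in K$, put
$$M=\mathbf H[\{0,\;1,\;\bar12\bar3,\;\bar1\bar23\}].$$
This graph arises from $N_{\{123,\,1\bar2\bar3\}}$ by a $Y\nabla$ move at $1$. It consists of the 8-cycle
$$123,\ 2,\ c_2,\ \bar2,\ 1\bar2\bar3,\ \bar3,\ c_3,\ 3,$$
its four long diagonals, and two adjacent vertices $c_1$ and $\bar1$. These are joined, respectively, to the four lines and the four points of the cycle. Renaming the line $1\bar2\bar3$ as $1$ gives
$$M=N_{\{123\}}-\bar2\bar3+y_{123}c_1. \tag{1}$$

## 3. Knotless embeddings in the torus

Call an embedding *good* if it is knotless and lies in the standard torus. The following operations, performed within the torus, preserve goodness:

* deletion, contraction and subdivision;
* a $Y\nabla$ move, drawn so that the new triangle bounds a face;
* placing a vertex in a triangular face and joining it to the three corners.

In each case, every new cycle bounds a disc or is isotopic to an old cycle.

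Define $R$ from $N_{\{123,\,\bar1\bar2\bar3\}}$ by subdividing $c_1c_2$ with a vertex $w$, and joining $w$ to $y=y_{123}$ and $y'=y_{\bar1\bar2\bar3}$. Label the vertices by $\mathbb Z_{12}$:

| Label | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| Vertex | $w$ | $\bar1$ | $y$ | $c_1$ | $3$ | $1$ | $c_3$ | $\bar2$ | $\bar3$ | $c_2$ | $y'$ | $2$ |

Two vertices are adjacent exactly when their labels differ by $\pm2$ or $\pm3$. In particular, $R$ is 4-regular and triangle-free.

**Lemma 3.** *(i) $R$ has a good embedding.*

*(ii) For any antipodal faces $A,B$ of $O$, the graph $N$ has a good embedding whose faces are the other six faces of $O$ and the six quadrilaterals $c_z\,z\,z'\,c_{z'}$, where $zz'$ is an edge of $A$ or $B$.*

*Proof.* (i) The map $(m,n)\mapsto3m+2n \pmod{12}$ identifies $R$ with the square grid modulo the lattice spanned by $u=(2,3)$ and $v=(-2,3)$. Identify the quotient of the plane with the standard torus so that $u$ and $v$ are a meridian and a longitude.

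A cycle of class $pu+qv$ can be knotted only if $p,q$ are coprime and $|p|,|q|\ge2$. In that case, one of $|p-q|$ and $|p+q|$ is at least five, and the other is at least one. The cycle then has length at least
$$2|p-q|+3|p+q|\ge13.$$
This is impossible, since $R$ has 12 vertices.

(ii) The faces of this embedding have labels $(x,x+2,x+5,x+3)$. Delete $wy$ and $wy'$, suppress $w$, and make $Y\nabla$ moves at $y$ and $y'$. This gives a good embedding of $N$ in which $123$ and $\bar1\bar2\bar3$ are faces.

The faces with $x=2,5,8,11$ become $1\bar23$, $1\bar2\bar3$, $\bar12\bar3$ and $\bar123$. The remaining faces are the stated quadrilaterals for $A=12\bar3$ and $B=\bar1\bar23$. The general case follows by symmetry. ∎

It follows that if $F$ avoids an antipodal pair, then $N\cup N_F$, and hence $N_F$, has a good embedding. This holds whenever $|F|\le3$. So $M$ also has a good embedding.

Consider $M$ and the five graphs $N_F$ in which $F$ is an antipodal pair or consists of at most three faces of one class. They lie in the Heawood family and are not IK. They are distinguished by their orders and numbers of cubic vertices. Hence **they are the six members of the Heawood family that are not KS graphs.**

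## 4. The graphs $X_{24}$ and $X_{25}$

**Proposition 4.** *$X_{24}$ and $X_{25}$ are MMIK.*

*Proof.* We first show that in a knotless embedding of $N$, *the faces of $O$ that link $C$ oddly form exactly one antipodal pair.*

Three disjoint cycles of $N$ must be $C$ and two antipodal faces. By (F4) and symmetry, we may assume that $C$, $A=123$ and $B=\bar1\bar2\bar3$ have pairwise odd linking numbers. Suppose another face $h$ links $C$ oddly. By symmetry, take $h=12\bar3$.

As in the proof of (F4) in [HNTY], we find a $D_4$ minor. Contracting $12$, $\bar1\bar2$, $\bar1c_1$, $c_1c_2$ and $3c_3$ turns $h,B,C,A$ into its four 2-cycles, in that cyclic order. This contradicts (F5).

Now let $T$ be a claw or a square, and put $X=N_T$.

*The graph $X$ is IK.* Suppose $X$ has a knotless embedding. For each $f\in T$, replace the star of $y_f$ by the boundary of a thin disc around it, passing through the three vertices of $f$. This gives a knotless embedding of $N$ with some edges of $O$ doubled.

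Each choice of one copy of every doubled edge is a knotless embedding of $N$, and so determines an antipodal pair. Changing the copy of one edge leaves at least one face of that pair unchanged. Hence the pair is the same for all choices.

Since $T$ is a transversal, this pair contains a face $f\in T$. Choose the three edges of $f$ from the boundary of its own disc. That disc misses $C$, so $\operatorname{lk}(f,C)=0$, a contradiction.

*The graph $X$ is minor minimal.* Let $e$ be an edge. If $e$ is incident with $y_f$, then $X-e$ and $X/e$ are, up to subdivision, subgraphs of $N\cup N_{T\setminus\{f\}}$. They therefore have good embeddings.

For every other edge, we show that $X-e$ and $X/e$ are 2-apex. Draw $X-V(C)$ on the surface of the octahedron, with each $y_f$ inside $f$. This drawing has three properties:

* After deleting the vertex $1$, the vertices $3,\bar3$ lie on a common region.
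* After deleting the vertices $1$ and $2$, the vertices $\bar1,\bar2,3,\bar3$ lie on a common region.
* If $12$ is an edge of $X$, then after deleting it, $3,\bar3$ lie on a common region.

These properties hold for every position of $T$, so we may relabel $e$ as in the table below. Let $*$ denote the contracted vertex. After the indicated deletions, the remaining hubs can be added to the drawing without crossings.

| Ends of $e$ | Delete from $X-e$ | Delete from $X/e$ |
|---|---|---|
| $1,\ c_1$ | $c_2,\ c_3$ | $*,\ c_2$ |
| $c_1,\ c_2$ | $1,\ 2$ | $*,\ c_3$ |
| $1,\ 2$ | $c_1,\ c_2$ | $*,\ c_3$ |

By (F1), no proper minor of $X$ is IK. ∎

## 5. Configurations that force a minor in $\mathcal L$

Call a graph *bad* if it has a minor in $\mathcal L$. Every graph in the families of (F2) and (F3) is bad, because it is either MMIK or, by (F1), has a KS minor.

**Lemma 5.** *If $H\preceq G$ and $H$ is bad, then $G$ is bad.*

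*Proof.* By Lemma 1(i) and its proof, it suffices to show that a $\nabla Y$ move on a member of $\mathcal L$ gives a bad graph. This is clear for the members with at most 22 edges.

The only triangle of $X_{25}$ is $C$. The triangles of $X_{24}$ are $C$ and the face antipodal to the centre of the claw. After a move on $C$, discarding all faces gives $\mathbf H[K]$. After a move on the other triangle, discarding the centre of the claw gives $\mathbf H$. In both cases, (H1) and Lemma 1(i) give a KS minor. ∎

Call two vertices of $N_F$ *far* if they form one of the following pairs:

* two antipodal vertices of $O$;
* a vertex $z$ and a hub other than $c_z$;
* $y_f$ and a vertex $z\notin f$;
* $y_f$ and $y_g$, with $f,g$ in different classes.

**Lemma 6.** *The following graphs are bad.*

*(a) $N_F+pq$, where $p,q$ are far.*

*(b) $N_F+y_fu+zz'$, where $z,z'\in f\in F$ are distinct, and $u$ is $c_z$ or (when $f^z\in F$) $y_{f^z}$. Also $N_F+y_fu$, if $F$ contains a face through $z$ other than $f$ and $f^z$.*

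*(c) Any graph obtained from $N_F$ as follows. Fix a class $K$. For each $h\in K\setminus F$, choose $f\in F$ and $z\in f$ with $h=f^z$, and add the edge $y_fc_z$.*

*(d) The result of a $\nabla Y$ move on $C$ in $N_F$.*

*(e) $N_F+y_fc_i+y_gc_j$, where $f,g\in F$ are antipodal and $i\ne j$.*

*Proof.* We use Lemma 5 and discard unneeded faces throughout.

(a) We have $N+1\bar1-c_2c_3\cong\mathbf H[K\cup\{c_1\}]$, where the hub $c_1$ plays the role of the point $0$. So (H1) covers the first kind of pair. The second and third kinds are covered by (H2).

Now consider $y_f,y_g$. If $f,g$ share an edge, contract $y_g$ into the vertex of $g\setminus f$. This gives a pair of the third kind. If $f,g$ are antipodal, make a $\nabla Y$ move on $C$ and then $Y\nabla$ moves at the three hubs. The result is $H_9+e$, so $N_{\{f,g\}}+y_fy_g$ belongs to the family in (F3).

(b) Contract $y_f$ into the third vertex $z''$ of $f$. This restores the triangle $f$ and joins the far pair $z'',u$. For the second statement, the additional face $g$ shares an edge $zz'$ with $f$, and a $Y\nabla$ move at $y_g$ creates that edge.

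(c) We may assume $F\subseteq K$. Every vertex of $O$ lies on just two faces of $K$. Hence each $h\in K\setminus F$ contains exactly one chosen vertex, namely its own vertex $z$. Delete the edge of $h$ opposite $z$, and rename $z$ as the line $h$. The result is $\mathbf H[I]$, where $I$ consists of $0$ and the chosen points. Apply (H1).

(d) Discarding all faces gives $\mathbf H[K]$. Apply (H1).

(e) Take $f=123$, $i=1$ and $j=2$. Contract $y_g$ into $\bar1$. By (1), the result is $M+\bar1c_2$. Apply (H2). ∎

We record a special case of (c).

**(c′)** If $f,g\in F$ are in one class and meet at $z$, and $c_j\ne c_z$, then $N_F+y_fc_j+y_gc_j$ is bad.

**Lemma 7.** *Let $G$ be 3-connected and not bad.*

*(i) If $R\preceq G$, then $G\cong R$.*

*(ii) If $M$ is a proper minor of $G$, then some $N_F$ is a minor of $G$.*

*Proof.* Both $R$ and $M$ are 3-connected, and neither is a wheel.

(i) Since $R$ has no triangle, it is a minor of $G$ by Lemma 1. Suppose it is a proper minor. Then (F6), followed by a $Y\nabla$ move in the case of a split, gives $R+pq\preceq G$ for some nonadjacent $p,q$.

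The labels of $p,q$ differ by $\pm1$, $\pm4$, $\pm5$ or $6$. After a rotation, we may assume that $\{p,q\}$ is, respectively,
$$\{\bar1,y\},\qquad\{\bar1,1\},\qquad\{\bar1,c_3\},\qquad\{y,\bar3\}.$$
All four pairs are far in $N_{\{123,\bar1\bar2\bar3\}}$. This contradicts Lemma 6(a).

(ii) Apply (F6). Consider first a split, and let $p,q$ be the two old neighbours of a new cubic vertex. If $p,q$ are adjacent, then $G$ has a minor obtained from $M$ by a $\nabla Y$ move. The four triangles of $M$ are equivalent under symmetry, so this minor is $N_{\{123,1\bar2\bar3\}}$.

In all other cases, $M+pq\preceq G$ for some nonadjacent $p,q$. By (H2), these are not a point and a line. So they are at distance two on the 8-cycle, and by symmetry $pq=\bar2\bar3$. Then (1) gives $N_{\{123\}}\preceq G$.

By Lemma 1, $G$ has as a minor either $N_{\{123\}}$ or a Heawood-family graph with more than ten vertices. That graph is not a KS graph, so it is some $N_F$. ∎

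## 6. Proof of Theorem B

Let $G$ be almost 4-connected and not bad, with a Heawood-family minor. We construct a good embedding of $G$.

Since $R$ and $M$ have good embeddings, assume that $G$ is neither. By Section 3 and Lemma 7, some $N_F$ is a minor of $G$. **Choose $F$ with $|F|$ maximum.** From now on, "cubic" refers to degree in $N_F$ unless another graph is specified.

### Step 1. Which vertices can be joined

For $U\subseteq V(N_F)$, form $N_F\langle U\rangle$ by deleting the edges inside $U$ and adding a vertex $w$ adjacent to all of $U$. Call $U$ *realized* if:

* $N_F+pq\preceq G$ for all distinct $p,q\in U$; and
* when $|U|\ge3$, the graph $N_F\langle U\rangle$ is a minor of $G$.

**Claim 1.** *A realized set $U$ that is not contained in an edge of $N_F$ has one of the following types.*

* **Type $f$**, for $f\in F$: $U\subseteq f\cup\{y_f\}$ and $|U\cap f|\ge2$.
* **Type $z$**: either $U=\{y_f,c_z\}$ with $z\in f\in F$; or $z$ is cubic and $U$ consists of at least two neighbours of $z$, possibly together with $z$.
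* **Type $(f,z,z')$**: $U=\{y_f,c_z,c_{z'}\}$, where $z,z'\in f\in F$ are distinct.

*Proof.* By Lemma 6(a), $U$ contains no far pair.

*Case 1: $U$ contains at least two vertices of $O$.* These lie on a common face. The set $U$ contains no hub and at most one vertex $y_f$. If it contains $y_f$, it has type $f$.

Otherwise $U$ is an edge or a face of $O$. If it is an edge, that edge is absent from $N_F$, so it lies on a face in $F$. If it is a face $g\notin F$, then $N_F\langle U\rangle=N_{F\cup\{g\}}$, contrary to maximality.

*Case 2: $U$ contains exactly one vertex $z$ of $O$.* Then $|U|\ge3$ and $U\subseteq\{z,c_z,y_f,y_{f^z}\}$ for some $f\in F$ through $z$. By Lemma 6(b), no face of $F$ other than $f$ and $f^z$ passes through $z$.

If $f^z\in F$, then $z$ is cubic and $U$ has type $z$. Otherwise $U=\{z,c_z,y_f\}$. In $N_F\langle U\rangle$, rename $z$ as $y_{f^z}$ and $w$ as $z$. This graph contains $N_{F\cup\{f^z\}}$, contrary to maximality.

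*Case 3: $U$ contains no vertex of $O$.* By Lemma 6(d), it contains at most two hubs. It therefore contains some $y_f$. If there is only one, we are done.

Suppose $y_f,y_g\in U$. Then $f,g$ are in one class, and their common vertex $z$ is cubic by Lemma 6(b). If $U$ contained a hub $c_j\ne c_z$, contracting $wc_j$ in $N_F\langle U\rangle$ would contradict (c′). So $U$ has type $z$, unless it contains a third vertex $y_h$.

In that case the same argument, applied to each pair of faces, shows that $U$ contains no hub. By symmetry, let the three faces be $\bar123$, $1\bar23$ and $12\bar3$. Write $y_1,y_2,y_3$ for their added vertices, and discard all other faces. The resulting graph has the automorphism
$$c_i\longleftrightarrow\bar i,\qquad i\longleftrightarrow y_i\qquad(i=1,2,3).$$
So adding a vertex adjacent to $y_1,y_2,y_3$ is equivalent to adding one adjacent to $1,2,3$. The latter gives $X_{24}$, a contradiction. ∎

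### Step 2. A subdivision and its bridges

The graph $G$ contains a subdivision of $N_F$. Otherwise a minimal model of $N_F$ would yield a minor obtained from $N_F$ by splitting a vertex $v$ of degree four or five. Let $p,q$ be the old neighbours of a new cubic vertex. Then $\{v,p,q\}$ is realized. But in each type in Claim 1, a vertex adjacent to two other members of the set is cubic. This is a contradiction.

Choose a subdivision $S$ as in (F7). Identify its branch vertices with the vertices of $N_F$. For two vertices on one segment, write $[p,q]$ for the subpath between them, and $(p,q]$ for that subpath without $p$.

The *support* of a branch vertex is that vertex. The support of an interior vertex of a segment is the pair of ends of the segment. The support $\sigma(B)$ of a bridge $B$ is the union of the supports of its attachments.

Every $\sigma(B)$ is realized. To add an edge $pq$, take a path through $B$ and contract its ends along their segments to $p$ and $q$. If $|\sigma(B)|\ge3$, take $B-V(S)$ together with the interior of each segment that has an attachment of $B$ in its interior. This set is nonempty and connected, and contracting it gives the vertex $w$.

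By (F7), $\sigma(B)$ is not contained in an edge. So every bridge has a type from Claim 1. If a bridge has type $f$ for two faces $f$, fix one of them.

**Claim 2.** *All bridges attached to the interior of a given segment $[c_i,c_j]$ have the same support.*

*Proof.* Otherwise two of them have supports $\{y_f,c_i,c_j\}$ and $\{y_g,c_i,c_j\}$ with $f\ne g$. Then $G$ has a minor obtained from $N_F$ by subdividing $c_ic_j$ with a vertex $w$ adjacent to $y_f$ and $y_g$.

If $f,g$ are antipodal, then $R\preceq G$, contrary to Lemma 7. If they share an edge, then one of $c_i,c_j$ is $c_z$ for a common vertex $z$, and contracting $wc_z$ contradicts Lemma 6(b). If they are in one class, contracting $w$ into a suitable one of $c_i,c_j$ contradicts (c′). ∎

### Step 3. Choosing the embedding of $N$

For $z\in f\in F$, call the pair $(f,z)$ *active* if $z$ is cubic or the support of some bridge contains both $y_f$ and $c_z$. In that case also call $z$ active. Put
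$$F^+=F\cup\{f^z:(f,z)\text{ is active}\}.$$

We first observe that
$$N_F+\{y_fc_z:(f,z)\text{ active},\ z\text{ not cubic}\}\ \preceq\ G. \tag{2}$$
Indeed, each added edge comes from a support $\{y_f,c_z\}$ or $\{y_f,c_z,c_{z'}\}$. Choose one bridge for each such support. A bridge of the first kind supplies the edge directly. A bridge of the second kind gives a vertex $w$ as in Step 2, and a $Y\nabla$ move at $w$ supplies the triangle $y_fc_zc_{z'}$. By Claim 2, the contracted sets are disjoint.

**Claim 3.** *If $(f,z)$ is active, then $f$ and $f^z$ are the only faces of $F^+$ through $z$.*

*Proof.* No other face of $F$ passes through $z$. This is immediate if $z$ is cubic, and otherwise follows from (2) and Lemma 6(b).

Suppose that a face $h\in F^+\setminus F$ of the other class passes through $z$. Write $h=g^{z'}$ with $(g,z')$ active. Applying the first paragraph to both active pairs gives $z\notin g$ and $z'\notin f$. The vertices $z,z'$ both lie on $h$. By symmetry we may take
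$$z=1,\qquad f=123,\qquad z'=\bar2,$$
and this forces $g=\bar1\bar2\bar3$.

The face $f^z=1\bar2\bar3$ passes through $z'$, so it is not in $F$ by the first paragraph. Nor is $g^{z'}=h$. Hence neither $z$ nor $z'$ is cubic. Now (2) gives $N_F+y_fc_1+y_gc_2\preceq G$, contrary to Lemma 6(e). ∎

**Claim 4.** *$F^+$ is disjoint from some antipodal pair.*

*Proof.* By (2) and Lemma 6(c), $F^+$ contains no class. If the claim fails, $F^+$ therefore contains a claw or a square $T$. Since $G$ is not bad, some $h\in T$ is not in $F$.

Write $h=f^z$ with $(f,z)$ active. By Claim 3, the only face of $F^+$ that can share an edge with $h$ is the one across the edge opposite $z$. Thus $T$ is a claw, $h$ is not its centre, and $z$ does not lie on its centre.

It follows that $f=h^z$ is antipodal to the centre. Together with the three outer faces of the claw, $f$ completes a class in $F^+$, a contradiction. ∎

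Fix an antipodal pair disjoint from $F^+$, and take the corresponding embedding of $N$ from Lemma 3(ii). It gives a good embedding of $N_{F^+}$. By Claim 3, every active vertex has degree three in $N_{F^+}$.

For $z\in f\in F^+$ with $z$ active, subdivide $y_fz$ by a new vertex $z_f$. If $z$ is not active, put $z_f=z$. Now make $Y\nabla$ moves at all the $y_f$ and all active $z$. We obtain a graph $Q$ with a good embedding. It has triangular faces with the vertex sets
$$\{z_f:z\in f\}\quad(f\in F^+),\qquad\quad \{z_f,z_{f^z},c_z\}\quad((f,z)\text{ active}).$$

We need one more kind of face:
$$\text{if } z,z'\in f\in F\text{ are both active, then } c_z\,z_f\,z'_f\,c_{z'}\text{ bounds a face of }Q. \tag{3}$$
To see this, let $z''$ be the third vertex of $f$. The faces $f,f^z,f^{z'}$ lie in $F^+$. So the chosen antipodal pair consists of $f^{z''}$ and its antipode, and that antipode contains $zz'$. Hence $c_z\,z\,z'\,c_{z'}$ is a face of the embedded $N$, and it becomes the face in (3).

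### Step 4. Cutting $G$ into pieces

We assign to each vertex of $Q$ a vertex of $G$, denoted by the same symbol. Hubs and inactive vertices of $O$ are assigned to themselves. For active $z$ and $z\in f\in F^+$, proceed as follows.

* If $f\notin F$, put $z_f=z$.
* If $f\in F$, let $z_f$ be the vertex of $[y_f,z]$ nearest to $y_f$ that is either $z$ or an attachment of a bridge whose support contains $c_z$ or $y_{f^z}$.

In particular, $z_f=y_f$ if $(f,z)$ is active and $z$ is not cubic.

**Claim 5.** *For $z\in f\in F$, no bridge of type $f$ has an attachment on $(z_f,z]$.*

*Proof.* Suppose $B$ does. Then $z_f\ne z$, so $z_f$ is an attachment of a bridge $B'$ whose support contains some $u\in\{c_z,y_{f^z}\}$. Necessarily $B'\ne B$. The bridge $B$ also has an attachment on $(y_f,z']$ for another vertex $z'\in f$.

Contract $[y_f,z_f]$ into $y_f$, contract $(z_f,z]$ into $z$, and contract $(y_f,z']$ into $z'$. Contract the relevant attachment of $B'$ along its segment into $u$. Paths through $B$ and $B'$ now give a minor $N_F+zz'+y_fu$. This contradicts Lemma 6(b). ∎

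Define the following subgraphs of $G$, called *pieces*. Each has at most three *terminals*.

1. For $f\in F$, take the three paths $[y_f,z_f]$ and the bridges of type $f$. The terminals are the vertices $z_f$ with $z\in f$.
2. For active $z$, with faces $f,f^z\in F^+$, take the paths $[z_f,z]$, $[z_{f^z},z]$ and $[z,c_z]$, and the bridges of type $z$. The terminals are $z_f,z_{f^z},c_z$.
3. For each type $(f,z,z')$ that occurs, take the bridges of that type. Include $[c_z,c_{z'}]$ if one of them attaches to its interior. The terminals are $c_z$, $c_{z'}$ and $y_f=z_f=z'_f$.

Every bridge belongs to a piece. By Claim 5 and the definition of $z_f$, each of its attachments is a terminal of that piece or lies on one of the listed paths of that piece. With Claim 2, this shows that a nonterminal vertex of a piece has all its incident edges in that piece.

A piece contains at most four branch vertices, while $S$ has at least nine. Since $G$ is almost 4-connected, **each piece has at most one nonterminal vertex, and if it has one, its three terminals are distinct.**

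A segment not covered by the pieces has no interior attachment, by Claim 1, so it is a single edge. It is an edge of $C$, an edge $zc_z$ with $z$ inactive, or an edge $zz'$ of $O$. Each of these comes from an edge of $Q$. For the last kind, if $zz'$ lies on a face $h\in F^+\setminus F$, it comes from $z_hz'_h$. Otherwise both of its ends are inactive by Claim 3, and it is itself an edge of $Q$.

### Step 5. The embedding

Distinct vertices of $Q$ can be assigned the same vertex of $G$ in only two ways:
$$z_f=z'_f=y_f,\qquad\text{or}\qquad z_f=z_{f^z}=z.$$
In each case they are joined by an edge of one of the triangular faces constructed in Step 3. Contract these edges in the torus.

The resulting good embedding contains every vertex of $G$ except the nonterminal vertices of pieces. It also contains every edge of $G$ between the vertices present.

If a piece has three distinct terminals, they bound a triangular face. For pieces of the first two kinds, this is the face constructed in Step 3. For the third kind, it is the face (3) with $z_fz'_f$ contracted. Different pieces receive different faces.

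Place the nonterminal vertex of each piece, if there is one, in its face, and join it to the three corners. Delete the surplus edges. The result is a good embedding of $G$. This proves Theorem B. ∎

## 7. Proof of Theorem A and a consequence

*Proof of Theorem A.* Recall that having a non-2-apex minor with at most 21 edges is equivalent to having a Heawood-family minor.

The graphs in $\mathcal L$ are MMIK by (F1)–(F3) and Proposition 4. Each has a Heawood-family minor. For those with 22 edges this follows from Lemma 1(ii), (F2) and (F3). For $X_{24}$ and $X_{25}$ it follows from Lemma 1(i), since $N\preceq N_F$.

Conversely, let $G$ be MMIK with a Heawood-family minor. By Lemma 2 and Theorem B, $G$ has a minor in $\mathcal L$. That minor is IK, so it is $G$ itself. ∎

**Corollary.** *Exactly 108 MMIK graphs have a minor in the family of $K_7$ or the family of $K_{3,3,1,1}$. All of them are 3-apex.*

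*Proof.* The 58 members of the $K_{3,3,1,1}$ family are MMIK [GMN], and none lies in $\mathcal L$. This gives the count. For those with at most 22 edges, deleting a vertex leaves at most 20 edges, and hence a 2-apex graph [Ma]. For $X_{24}$ and $X_{25}$, delete the three hubs. ∎

Van der Holst [vdH] conjectured that these two families are the excluded minors for $\mu\le5$, where $\mu$ is the Colin de Verdière invariant. If his conjecture holds, the 108 graphs are exactly the MMIK graphs with $\mu\ge6$. Since 3-apex graphs have $\mu\le6$, his conjecture also implies a positive answer to the question in [MP] of whether every MMIK graph has $\mu\le6$.
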